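\documentclass{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hdim}{\dim_{\mathrm{H}}}
\newcommand{\fdim}{\dim_{\mathrm{F}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Fourier dimension and the powers of a real number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
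Koksma's theorem says that $(x^n)$ is uniformly distributed modulo $1$ for almost every $x>1$. We determine the Fourier dimension of several classical sets of exceptions. Our main result is that the numbers whose powers stay away from the integers, or from any given sequence of targets, form a Salem set of dimension $1$ in every subinterval of $(1,\infty)$. The numbers whose powers eventually stay within $\varepsilon$ of given targets also form a Salem set of dimension $1$, which strengthens a theorem of Kahane on Hausdorff dimension. The proofs use products of trigonometric polynomials with few frequencies, together with a covering estimate for the inflection points of their phases. As a consequence, we find the exact Fourier dimension that forces a measure to satisfy Koksma's theorem.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification}: Primary 42A38; Secondary 11K06, 11J71, 28A80.}}

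\tableofcontents

\section{Introduction}

The distribution of the powers of a real number modulo $1$ is an old subject of metric number theory. Koksma \cite{Koksma} proved that the set
\[ \Exc:=\{x>1 : (x^n)_{n\ge1}\text{ is not uniformly distributed modulo }1\} \]
has Lebesgue measure zero. Much later work concerns its size in finer senses. Write $\|t\|$ for the distance from $t$ to the nearest integer. For a real sequence $y=(y_n)_{n\ge1}$ and $\varepsilon>0$, consider
\begin{align*}
\Bad(y)&:=\Big\{x>1 : \inf_{n\ge1}\|x^n-y_n\|>0\Big\},\\
K(y,\varepsilon)&:=\{x>1 : \|x^n-y_n\|<\varepsilon\text{ for all large }n\}.
\end{align*}
Vijayaraghavan \cite{Vija} showed that $K(0,\varepsilon)$ is uncountable. Bugeaud and Moshchevitin \cite{BM} found elements of $\Bad(0)$ arbitrarily close to $1$, and Kahane \cite{Kahane} proved that $K(y,\varepsilon)$ always has Hausdorff dimension $1$. Related results on Hausdorff dimension can be found in \cite{Pollington,Baker15,BLR}.

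The Fourier dimension is a more demanding notion of size. It is bounded by the Hausdorff dimension, and the sets for which the two agree are called \emph{Salem sets}. Kaufman \cite{Kaufman81} proved that the numbers approximable to a given order by rationals form a Salem set. That set is defined by a condition holding infinitely often, so one may work with very sparse scales.

Sets defined by a condition at \emph{every} scale behave differently. The set $\{x:\inf_n\|2^nx\|>0\}$ has Hausdorff dimension $1$ and Fourier dimension $0$, by a theorem of Davenport, Erd\H{o}s and LeVeque \cite{DEL}. The badly approximable numbers have positive Fourier dimension \cite{Kaufman80,QR}, but it is not known whether they form a Salem set (see \cite{LS} for recent explicit exponents in a related setting).

This suggests two problems about powers. The first is to find the Fourier dimension of $\Bad(y)$ and $K(y,\varepsilon)$. The second is to decide how much Fourier decay a measure needs in order to satisfy Koksma's theorem. That theorem holds for non-atomic self-similar measures \cite{Baker22,ACWW}, and any polynomial decay suffices for the linear sequence $(2^nx)$.

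We solve both problems. We are not aware of an earlier formulation of them in print, or of any earlier positive lower bound for these Fourier dimensions. Two limits of our results should be stated. They do not settle the corresponding problem for badly approximable numbers. Also, we define Fourier dimension through measures giving full mass to the set, as in \cite{EPS}, and we make no claim for the variant in which the closed support must lie in the set.

The measures are infinite products, in the tradition of Riesz products and of \cite{Kaufman81}. Expanding a product gives phases $\sum_n k_nx^n$, which we estimate by van der Corput's lemma. The use of curvature to produce Fourier decay goes back to Kaufman \cite{Kaufman84}; see Banaji and Yu \cite{BY} for quantitative versions. Here there are two obstacles: the number of phases, and their inflection points. We reduce the number of phases by keeping only the typical frequencies, in the sense of Shannon (see \cite[Ch.\ 3]{CT}), of the square root of the density. We cover the inflection points by passing to higher derivatives, as in the theory of Bernoulli convolutions \cite{PS,Hochman}. In our setting the order of vanishing is unbounded, so the phases have to be counted at a different precision for each derivative.

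Section~\ref{sec:background} recalls the tools we use. Section~\ref{sec:densities} constructs densities with few frequencies (Lemma~\ref{lem:sparse}), and Section~\ref{sec:inflection} proves the covering estimate (Proposition~\ref{prop:cover}). Section~\ref{sec:measure} builds the measures (Theorem~\ref{thm:measure}). The main results are deduced in Section~\ref{sec:main}. In the following summary, $J\subset(1,\infty)$ is any non-degenerate interval and $\rho$ is any smooth positive probability density on $\R/\Z$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$\Bad(y)\cap J$ & Salem, dimension $1$ & Theorem~\ref{thm:bad}\\
$\Exc\cap J$ & Salem, dimension $1$ & Corollary~\ref{cor:exc}\\
\hline
$K(y,\varepsilon)$ & Salem, dimension $1$ & Theorem~\ref{thm:kahane}\\
$\{x>1: (x^n)\text{ has distribution }\rho\}$ & Salem, dimension $1$ & Theorem~\ref{thm:kahane}\\
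\hline
\end{tabular}
\end{center}
Finally, Section~\ref{sec:threshold} shows that Koksma's theorem holds for every measure of Fourier dimension $1$, and that no smaller value suffices.

\section{Background}
\label{sec:background}

We write $e(t):=e^{2\pi it}$ and $\T:=\R/\Z$, and we give $\T^b$ its Haar probability measure. The set of frequencies of a trigonometric polynomial $B$ is denoted by $\spec B$. We use $|\cdot|$ both for cardinality and for Lebesgue measure.

A sequence $(t_n)$ in $\T$ \emph{has distribution} $\rho$ if $N^{-1}\sum_{n\le N}\psi(t_n)\to\int\psi\rho$ for every continuous $\psi$. It is enough to check this for the characters $\psi(t)=e(lt)$.

\subsection{Fourier decay and dimension}

For a finite Borel measure $\mu$ on $\R$, let $\widehat\mu(\xi):=\int e(-\xi x)\,d\mu(x)$ and
\[ \fdim\mu:=\sup\{s\in[0,1] : \widehat\mu(\xi)=O(|\xi|^{-s/2})\}. \]
The \emph{Fourier dimension} $\fdim E$ of a Borel set $E$ is the supremum of $\fdim\mu$ over the probability measures with $\mu(E)=1$.

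If $0<s<\fdim\mu$, then $\mu$ has finite $s$-energy. Hence $\mu$ vanishes on Borel sets of Hausdorff dimension less than $\fdim\mu$ (see \cite[Ch.\ 2 and 3]{Mattila}). In particular $\fdim E\le\hdim E$, and a subset of $\R$ of Fourier dimension $1$ is a Salem set.

\begin{lemma}
\label{lem:frostman}
Let $0<\sigma<1$, and let $\nu$ be a finite positive measure with $|\widehat\nu(\xi)|\le D(1+|\xi|)^{-\sigma}$. Then $\nu(I)\le C_\sigma D|I|^\sigma$ for every bounded interval $I$. In particular, $\nu$ has no atoms.
\end{lemma}
\begin{proof}
Fix a Schwartz function $\varphi\ge\ind_{[-1,1]}$. If $x_0\in I$ and $r=|I|>0$, then
\[ \nu(I)\le\int\varphi\Big(\frac{x-x_0}{r}\Big)d\nu(x)\le Dr\int|\widehat\varphi(r\xi)|\,|\xi|^{-\sigma}d\xi=Dr^\sigma\int|\widehat\varphi(\xi)|\,|\xi|^{-\sigma}d\xi. \]
Letting $r\to0$ covers the case of a single point.
\end{proof}

\subsection{Oscillatory integrals}

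We use van der Corput's lemma in the following form.

\begin{lemma}[{\cite[Ch.\ VIII, Prop.\ 2]{Stein}}]
\label{lem:vdc}
There is an absolute constant $C$ with the following properties. Let $\phi$ be a smooth real function on a bounded interval $I$, and let $\lambda>0$.
\begin{enumerate}
\item If $\phi'$ is monotone and $|\phi'|\ge\lambda$ on $I$, then $|\int_Ie(\phi)|\le C\lambda^{-1}$.
\item If $|\phi''|\ge\lambda$ on $I$, then $|\int_Ie(\phi)|\le C\lambda^{-1/2}$.
\end{enumerate}
\end{lemma}

\section{Densities with few frequencies}
\label{sec:densities}

\begin{definition}
A \emph{profile} is a function $u\in C^\infty(\T)$ with $\int|u|^2=1$. The numbers $p_k:=|\widehat u(k)|^2$ form a probability distribution on $\Z$. The \emph{entropy} of $u$ is
\[ H(u):=-\sum_{k\in\Z}p_k\log p_k. \]
\end{definition}

The entropy is finite because $p_k$ decays rapidly. A profile can vanish near $0$ and still have small entropy.

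\begin{lemma}
\label{lem:hole}
For every $h>0$ there are $c>0$ and a profile $u$ with $H(u)<h$ and $\spt u\subset\{t:\|t\|\ge c\}$.
\end{lemma}
\begin{proof}
Fix a smooth $\varphi$ with $\ind_{[-1,1]}\le\varphi\le\ind_{[-2,2]}$. For $0<c<1/8$, let $\varphi_c$ be the periodization of $\varphi(t/c)$, and put $u:=(1-\varphi_c)/\|1-\varphi_c\|_{L^2}$. This profile has the required support.

Since $\|1-\varphi_c\|_{L^2}^2\ge1/2$, we have $p_k\le2c^2|\widehat\varphi(ck)|^2$ for $k\ne0$. Therefore
\[ 1-p_0=O(c),\qquad\sum_{k\ne0}p_k^{3/4}=O(c^{1/2}). \]
As $-t\log t\le4t^{3/4}$ on $[0,1]$, it follows that $H(u)\to0$ when $c\to0$.
\end{proof}

The entropy controls how many frequencies are needed to approximate a product of copies of $|u|^2$. We also leave room for some test frequencies. Let $T_b$ be the set of vectors in $\Z^b\cap[-b,b]^b$ with at most four non-zero entries.

\begin{lemma}
\label{lem:sparse}
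Let $u$ be a profile and $h>H(u)$. For every sufficiently large $b$, there is a trigonometric polynomial $B\ge0$ on $\T^b$ with $\int B=1$ such that:
\begin{enumerate}
\item the set $\Omega:=\spec B+T_b$ lies in $[-3b,3b]^b$ and has at most $e^{2hb}$ elements;
\item $\int_{\T^b}\big|B(t)-\prod_{i=1}^b|u(t_i)|^2\big|\,dt\le b^{-4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $h'\in(H(u),h)$ and put $U(t):=\prod_iu(t_i)$, so that $|\widehat U(k)|^2=\prod_ip_{k_i}$. Define
\[ S:=\{k\in\Z^b\cap[-b,b]^b : |\widehat U(k)|^2\ge e^{-h'b}\},\qquad \delta:=\sum_{k\notin S}|\widehat U(k)|^2. \]
By Parseval's identity, $|S|\le e^{h'b}$.

To estimate $\delta$, let $X_1,\dots,X_b$ be independent with law $(p_k)$, and put $Y_i:=-\log p_{X_i}$. Then
\[ \delta\le\mathbb P\Big(\sum_iY_i>h'b\Big)+b\sum_{|k|>b}p_k. \]
The variables $Y_i$ are non-negative, have mean $H(u)<h'$, and satisfy $\mathbb Ee^{Y_i/2}=\sum_k\sqrt{p_k}<\infty$. By Chernoff's bound, the first term is exponentially small in $b$. The second is $O(b^{-10})$ because $u$ is smooth. Hence $\delta=O(b^{-10})$.

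Now let
\[ V(t):=(1-\delta)^{-1/2}\sum_{k\in S}\widehat U(k)e(k\cdot t),\qquad B:=|V|^2. \]
We have $\int B=1$ and $\|V-U\|_{L^2}^2=2-2\sqrt{1-\delta}\le2\delta$. The Cauchy--Schwarz inequality gives $\|B-|U|^2\|_{L^1}\le2\sqrt{2\delta}=O(b^{-5})$, which proves (2). Since $\Omega\subset S-S+T_b$ and $|T_b|=O(b^8)$, condition (1) also holds for large $b$.
\end{proof}

Because $B$ is a probability density, its Fourier coefficients have modulus at most $1$ and $0\in\spec B$. Thus $\Omega$ contains both $\spec B$ and $T_b$.

\section{Inflection points of sparse polynomials}
\label{sec:inflection}

We divide the positive integers into the blocks
\[ W_j:=\{j^2+1,\dots,(j+1)^2\},\qquad b_j:=|W_j|=2j+1\qquad(j\ge0). \]

\begin{definition}
An \emph{$h$-sparse system} is a sequence of sets $\Omega_j\subset\Z^{W_j}$, $j\ge0$, such that $\Omega_j=\{0\}$ for $j<9$ and, for all $j$,
\[ 0\in\Omega_j\subset[-3b_j,3b_j]^{W_j},\qquad|\Omega_j|\le e^{2hb_j}. \]
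A \emph{pattern} is a finitely supported integer sequence $k=(k_m)_{m\ge1}$ whose restriction to each $W_j$ lies in $\Omega_j$. We write $\Pat_n$ for the set of patterns whose last non-zero entry is $k_n$. The \emph{phase} of $k$ is the polynomial $\Phi_k(x):=\sum_mk_mx^m$.
\end{definition}

Every block meeting $[1,n]$ has length at most $3\sqrt n$. Since $\Pat_n$ is empty for $n\le81$, the entries of any $k\in\Pat_n$ satisfy $|k_m|\le9\sqrt n\le n$. Moreover, the blocks meeting $(n-L,n]$ have total length at most $L+6\sqrt n$. Hence the number of restrictions of elements of $\Pat_n$ to $(n-L,n]$ is at most
\begin{equation}
\label{eq:count}
\exp\big(2h(L+6\sqrt n)\big).
\end{equation}

For $k\in\Pat_n$ we can write
\begin{equation}
\label{eq:second}
\Phi_k''(x)=n(n-1)x^{n-2}f_k(1/x),\qquad f_k(z):=\sum_{l=0}^{n-2}k_{n-l}\frac{(n-l)(n-l-1)}{n(n-1)}z^l.
\end{equation}
The polynomial $f_k$ satisfies $|f_k(0)|\ge1$, and its coefficients are bounded by $n$ in modulus. These two facts limit its order of vanishing. We use the notation $f^{[i]}:=f^{(i)}/i!$.

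\begin{lemma}
\label{lem:order}
For every $\tau\in(0,1)$ there is $C_\tau\ge1$ with the following property. Let $n\ge3$ and $M:=\lceil C_\tau\log n\rceil$. Suppose that $f$ is a polynomial with $|f(0)|\ge1$ and coefficients bounded by $n$ in modulus. Then for every $z\in[0,\tau]$ there is $i<M$ with $|f^{[i]}(z)|>2^{-M-1}$.
\end{lemma}
\begin{proof}
Fix $\tau_1\in(\tau,1)$, and suppose that the conclusion fails at $z$. The Taylor polynomial $Q(w):=\sum_{i<M}f^{[i]}(z)(w-z)^i$ then has modulus less than $1/2$ on the complex disc $|w|\le\tau_1$.

The function $f-Q$ is bounded by $n/(1-\tau_1)+1$ on this disc, and it has a zero of order at least $M$ at $z$. Divide it by the $M$-th power of the Blaschke factor $\tau_1(w-z)/(\tau_1^2-zw)$. The maximum principle gives
\[ \frac12\le|f(0)-Q(0)|\le\Big(\frac{n}{1-\tau_1}+1\Big)\Big(\frac{\tau}{\tau_1}\Big)^M. \]
This is false if $C_\tau$ is large enough.
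\end{proof}

The next proposition shows that the points where some phase has a small second derivative can be covered very efficiently.

\begin{proposition}
\label{prop:cover}
For every $a_0>1$ there is $\kappa_0>0$ with the following property. Let $a_0\le a<A$ and $0<\kappa\le\kappa_0$, and fix an $h$-sparse system with $h=\kappa\log a$. For all sufficiently large $n$, the set
\[ E_n:=\{x\in[a,A] : |f_k(1/x)|\le a^{-\kappa n}\text{ for some }k\in\Pat_n\} \]
is covered by a finite family $\mathcal I_n$ of intervals with
\[ \sum_{I\in\mathcal I_n}|I|^{1/4}\le\exp(-n^{3/4}). \]
\end{proposition}
\begin{proof}
Let $\tau:=1/a_0$, and take $C_\tau$ and $M$ from Lemma~\ref{lem:order}. Choose $\theta\in(0,1)$ with $(1-\theta)^{2C_\tau}\ge e^{-1/5}$, and put $\kappa_0:=\theta/48$. For $0\le i\le M$, define
\[ \ell_i:=\kappa n(1-\theta)^i,\qquad r_i:=a^{-\ell_i}. \]
Since $M\le2C_\tau\log n$, we have $\ell_i\ge\kappa n^{4/5}$ for every $i$. Thus, for large $n$,
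\[ r_0<r_1<\dots<r_M<2^{-M-1}. \]

Let $x\in E_n$, let $k$ be a pattern witnessing this, and put $z:=1/x$. We have $|f_k(z)|\le r_0$, while Lemma~\ref{lem:order} provides $i'<M$ with $|f_k^{[i']}(z)|>r_{i'}$. Writing the least such $i'$ as $i+1$, we obtain
\[ |f_k^{[i]}(z)|\le r_i,\qquad|f_k^{[i+1]}(z)|>r_{i+1}. \]

We now discard the terms of $f_k$ that do not matter at precision $r_i$. Let $L_i:=\lceil2\ell_i\rceil$, and let $g$ be the sum of the terms of $f_k$ of degree less than $L_i$. For every $v\le M$,
\[ |(f_k-g)^{[v]}(z)|\le n^{M+2}a^{M-L_i}\le\frac{r_i}{2} \]
when $n$ is large, since $n^{M+2}a^M=\exp(O(\log^2n))$ and $\ell_i\ge\kappa n^{4/5}$. Consequently the polynomial $q:=g^{[i]}$, whose derivative is $(i+1)g^{[i+1]}$, satisfies
\begin{equation}
\label{eq:transversal}
|q(z)|\le2r_i,\qquad|q'(z)|\ge r_{i+1}/2.
\end{equation}

Fix $i$ and $g$. As $\deg q\le n$, the points of $[1/A,1/a]$ satisfying \eqref{eq:transversal} form at most $5n$ intervals. The derivative $q'$ has constant sign on each of them, so each has length at most
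\[ 8r_i/r_{i+1}=8a^{-\theta\ell_i}. \]
The map $z\mapsto1/z$ increases these lengths by a factor of at most $A^2$.

For given $n$ and $i$, the polynomial $g$ is determined by the restriction of $k$ to $(n-L_i,n]$. For large $n$ we have $L_i+6\sqrt n\le3\ell_i$. By \eqref{eq:count}, there are therefore at most $e^{6h\ell_i}=a^{6\kappa\ell_i}$ possibilities for $g$. Collecting all the intervals and using $6\kappa\le\theta/8$, we obtain a cover with
\[ \sum_{I\in\mathcal I_n}|I|^{1/4}\le5n(8A^2)^{1/4}\sum_{i<M}a^{(6\kappa-\theta/4)\ell_i}\le5nM(8A^2)^{1/4}a^{-\theta\kappa n^{4/5}/8}. \]
This is at most $\exp(-n^{3/4})$ for large $n$.
\end{proof}

\section{Measures with prescribed behaviour of the powers}
\label{sec:measure}

In this section we build a measure under which the points $x^n-y_n$, for $n$ in a block, imitate independent samples of a density $|u|^2$. Fix $a_0>1$ and $\sigma\in[1/4,1/2)$, and put
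\begin{equation}
\label{eq:kappa}
\kappa=\kappa(a_0,\sigma):=\min\Big\{\kappa_0,\ \frac{1/2-\sigma}{8}\Big\},
\end{equation}
where $\kappa_0$ comes from Proposition~\ref{prop:cover}. Fix also a real sequence $y$, numbers $a,A$ with $a_0\le a<A\le a^{1+\kappa}$, and a profile $u$ with
\[ H(u)<h:=\kappa\log a. \]
We write $\rho:=|u|^2$. Constants in this section may depend on these data.

Choose $j_1\ge9$ so that Lemma~\ref{lem:sparse} applies with $b=b_j$ for all $j\ge j_1$. It gives polynomials $B_j$ on $\T^{W_j}$ and sets $\Omega_j=\spec B_j+T_{b_j}$, where we index the coordinates by $W_j$. With $\Omega_j:=\{0\}$ for $j<j_1$, this is an $h$-sparse system. Let $E_n$ be the corresponding sets of Proposition~\ref{prop:cover}, and put
\[ G_j:=[a,A]\setminus\bigcup_{n\in W_j}E_n,\qquad\mathcal Q_j:=\bigcup_{n\in W_j}\Pat_n. \]

The boundary points of the sets $E_n$ with $n\le(j+1)^2$ divide $(a,A)$ into open intervals, which we call \emph{$j$-cells}. For every $i\le j$, each $j$-cell is contained in $G_i$ or disjoint from it.

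There are at most $e^{2h(j+1)^2}$ patterns supported in $[1,(j+1)^2]$, and each $k\in\Pat_n$ contributes at most $2n$ boundary points in $(a,A)$. Hence the number of pairs $(I,k)$, with $I$ a $j$-cell and $k\in\mathcal Q_j$, is at most
\begin{equation}
\label{eq:pairs}
3(j+1)^2e^{4h(j+1)^2}\le Ca^{5\kappa j^2}.
\end{equation}

\begin{definition}
A function $g$ on $\R$ is \emph{$j$-oscillating} if it vanishes outside $G_j$ and, on every $j$-cell $I\subset G_j$, it has the form
\[ g(x)=\sum_{k\in\mathcal Q_j}c_{I,k}\,e(\Phi_k(x)),\qquad|c_{I,k}|\le1. \]
\end{definition}

\begin{lemma}
\label{lem:oscillating}
There is a constant $C$ such that, for every $j\ge j_1$, every $j$-oscillating function $g$ and every $\xi\in\R$,
\[ |\widehat g(\xi)|\le Ca^{-\kappa j^2}(1+|\xi|)^{-\sigma}. \]
\end{lemma}
\begin{proof}
Let $I\subset G_j$ be a $j$-cell, and let $k\in\Pat_n$ with $n\in W_j$. By \eqref{eq:second} and the definition of $E_n$, on $I$ we have
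\[ |\Phi_k''|\ge a^{n-2-\kappa n}\ge a^{-2}a^{(1-\kappa)j^2}. \]
In particular, $\Phi_k'$ is monotone on $I$. We also have $|\Phi_k'|\le n^3A^n\le\Lambda_j/2$, where $\Lambda_j:=C_1a^{(1+2\kappa)j^2}$ for a suitable constant $C_1\ge1$.

Suppose first that $|\xi|\le\Lambda_j$. Apply Lemma~\ref{lem:vdc}(2) to the phase $\Phi_k(x)-\xi x$ and sum using \eqref{eq:pairs}. Since $\sigma(1+2\kappa)\le\sigma+\kappa$, we get
\[ (1+|\xi|)^\sigma|\widehat g(\xi)|\le Ca^{(\sigma+\kappa)j^2}a^{5\kappa j^2}a^{-(1-\kappa)j^2/2}=Ca^{(\sigma-1/2+13\kappa/2)j^2}. \]
By \eqref{eq:kappa}, this is at most $Ca^{-\kappa j^2}$.

If $|\xi|>\Lambda_j$, then $|\Phi_k'-\xi|\ge|\xi|/2$ on $I$. Lemma~\ref{lem:vdc}(1) gives
\[ (1+|\xi|)^\sigma|\widehat g(\xi)|\le Ca^{5\kappa j^2}|\xi|^{-1/2}\le Ca^{(5\kappa-1/2)j^2}. \]
This is again at most $Ca^{-\kappa j^2}$, because $\kappa\le1/32$.
\end{proof}

We can now define the measure. Put
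\[ \beta_j(x):=B_j\big((x^n-y_n)_{n\in W_j}\big). \]
With $C$ as in Lemma~\ref{lem:oscillating}, choose $j_0\ge j_1$ so that $C\sum_{j\ge j_0}a^{-\kappa j^2}<A-a$. Define
\[ F_{j_0-1}:=\ind_{[a,A]},\qquad F_j:=F_{j-1}\big(1+\ind_{G_j}(\beta_j-1)\big)\quad(j\ge j_0). \]
Thus we multiply by $\beta_j$ on $G_j$ and leave the density unchanged elsewhere. Every $F_j$ is non-negative. For $m\in T_{b_j}$ we also write
\[ \chi_{j,m}(x):=e\Big(\sum_{n\in W_j}m_n(x^n-y_n)\Big). \]

\begin{lemma}
\label{lem:increments}
Let $j\ge j_0$ and $m\in T_{b_j}$.
\begin{enumerate}
\item The function $F_j-F_{j-1}$ is $j$-oscillating.
\item For every $i>j$, the function $\chi_{j,m}(F_i-F_{i-1})$ is $i$-oscillating.
\item The function $\ind_{G_j}F_{j-1}\big(\chi_{j,m}\beta_j-\widehat{B_j}(-m)\big)$ is $j$-oscillating.
\end{enumerate}
\end{lemma}
\begin{proof}
On a $j$-cell, $F_{j-1}$ is the product of some of the functions $\beta_l$ with $l<j$. Different factors involve disjoint blocks of exponents. When the product is expanded, each pattern therefore occurs at most once. Its coefficient is a product of Fourier coefficients of the $B_l$ and of a constant of modulus $1$ depending on $y$. In particular, it has modulus at most $1$.

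For (1), observe that $F_j-F_{j-1}=\ind_{G_j}F_{j-1}(\beta_j-1)$, and that $B_j-1$ has frequencies in $\Omega_j\setminus\{0\}$ and coefficients bounded by $1$. So all the resulting patterns belong to $\mathcal Q_j$.

For (2), expand $F_i-F_{i-1}$ in the same way. The restriction of each pattern to $W_j$ lies in $\spec B_j$. Multiplication by $\chi_{j,m}$ translates this restriction by $m$, which keeps it in $\Omega_j$, and does not affect the other blocks.

For (3), repeat the proof of (1) with the polynomial $e(m\cdot t)B_j(t)-\widehat{B_j}(-m)$. It too has frequencies in $\Omega_j\setminus\{0\}$ and coefficients bounded by $1$.
\end{proof}

By Lemmas~\ref{lem:oscillating} and~\ref{lem:increments}(1), the functions $\widehat{F_j}$ converge uniformly, and
\begin{equation}
\label{eq:uniform}
\sup_j|\widehat{F_j}(\xi)|\le C(1+|\xi|)^{-\sigma}.
\end{equation}
Hence the measures $F_j\,dx$ converge weakly to a measure $\nu$ on $[a,A]$ satisfying the same bound. Its mass $Z$ is positive by the choice of $j_0$. We define $\mu:=\nu/Z$.

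\begin{lemma}
\label{lem:moments}
Uniformly for $j\ge j_0$ and $m\in T_{b_j}$,
\[ \int\chi_{j,m}\,d\mu=\prod_{n\in W_j}\widehat\rho(-m_n)+O(j^{-4}). \]
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:oscillating} at $\xi=0$. By Lemma~\ref{lem:increments}(2) and weak convergence,
\[ \int\chi_{j,m}\,d\nu=\int\chi_{j,m}F_j+O(a^{-\kappa j^2}). \]

Since $\sigma\ge1/4$, estimate \eqref{eq:uniform} and Lemma~\ref{lem:frostman} give $\int_IF_{j-1}\le C|I|^{1/4}$ for every interval $I$, with $C$ independent of $j$. Proposition~\ref{prop:cover} then yields
\[ \int_{[a,A]\setminus G_j}F_{j-1}=O\Big(\sum_{n\in W_j}\exp(-n^{3/4})\Big)=O(e^{-j}). \]
Combining this with Lemma~\ref{lem:increments}(3), we get
\[ \int\chi_{j,m}F_j=\int_{G_j}F_{j-1}\chi_{j,m}\beta_j+O(e^{-j})=\widehat{B_j}(-m)\int F_{j-1}+O(e^{-j}). \]

Finally, $\int F_{j-1}=Z+O(a^{-\kappa j^2})$. By Lemma~\ref{lem:sparse}(2), the coefficient $\widehat{B_j}(-m)$ differs from $\prod_n\widehat\rho(-m_n)$ by at most $b_j^{-4}$. Dividing by $Z$ completes the proof.
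\end{proof}

The construction gives the following theorem.

\begin{theorem}
\label{thm:measure}
For every $a_0>1$ and $\sigma\in[1/4,1/2)$ there is $\kappa>0$ with the following property. Let $J\subset[a_0,\infty)$ be a non-degenerate interval, let $u$ be a profile with $H(u)<\kappa\log(\inf J)$, and let $y$ be a real sequence. Then there is a probability measure $\mu$ on $J$ with $\widehat\mu(\xi)=O(|\xi|^{-\sigma})$ such that, for $\mu$-almost every $x$:
\begin{enumerate}
\item every limit point of $(x^n-y_n)$ in $\T$ belongs to $\spt u$;
\item the sequence $(x^n-y_n)$ has distribution $|u|^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\kappa$ as in \eqref{eq:kappa}, choose $[a,A]\subset J$ with $a<A\le a^{1+\kappa}$, and let $\mu$ be the measure constructed above. Its Fourier decay has already been proved.

For (1), choose a smooth $\psi\ge0$ on $\T$ whose zero set is exactly $\spt u$. Let $n\in W_j$. Expand $\psi$ in its Fourier series and apply Lemma~\ref{lem:moments} to the frequencies of modulus at most $b_j$. The remaining coefficients have total modulus $O(j^{-4})$, so
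\[ \int\psi(x^n-y_n)\,d\mu(x)=\int_\T\psi\rho+O(j^{-4})=O(n^{-2}). \]
Hence $\sum_n\psi(x^n-y_n)<\infty$ almost everywhere. At every point where this sum is finite, $\psi$ vanishes at all the limit points of $(x^n-y_n)$.

For (2), fix $l\in\Z$ and put $Y_n(x):=e(l(x^n-y_n))-\widehat\rho(-l)$. Suppose that $j\ge j_0$ and $b_j\ge4|l|$. A product $Y_{n_1}Y_{n_2}\overline{Y_{n_3}Y_{n_4}}$ with indices in $W_j$ is a linear combination of at most $16$ functions $\chi_{j,m}$, with coefficients bounded by $1$.

By Lemma~\ref{lem:moments}, the integral of this product is within $O(j^{-4})$ of the value it would have if the points $x^n-y_n$ were independent with density $\rho$. That value is zero whenever some index occurs exactly once, and this leaves $O(b_j^2)$ quadruples. Therefore
\[ \int\Big|\frac1{b_j}\sum_{n\in W_j}Y_n\Big|^4d\mu=O(j^{-2}). \]
This bound is summable, so the averages over the blocks tend to $0$ almost everywhere. Since $b_j=o(j^2)$, we also have $N^{-1}\sum_{n\le N}Y_n\to0$ almost everywhere. As there are only countably many $l$, this proves (2).
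\end{proof}

\section{The Fourier dimension of the exceptional sets}
\label{sec:main}

The entropy condition in Theorem~\ref{thm:measure} can be met in two ways. We can fix the interval and make the entropy small, or we can fix the profile and move the interval to the right. We begin with the first.

\begin{theorem}
\label{thm:bad}
Let $J\subset(1,\infty)$ be a non-degenerate interval and $0<\sigma<1/2$. There is $c>0$ such that, for every real sequence $y$, some probability measure $\mu$ on $J$ satisfies $\widehat\mu(\xi)=O(|\xi|^{-\sigma})$ and
\[ \liminf_{n\to\infty}\|x^n-y_n\|\ge c\qquad\text{for $\mu$-almost every }x. \]
In particular, $\Bad(y)\cap J$ is a Salem set of dimension $1$.
\end{theorem}
\begin{proof}
We may assume that $\sigma\ge1/4$ and, after shrinking $J$, that $a_0:=\inf J>1$. Let $\kappa$ be given by Theorem~\ref{thm:measure}. Lemma~\ref{lem:hole} provides $c>0$ and a profile $u$ supported in $\{t:\|t\|\ge c\}$ with $H(u)<\kappa\log a_0$. The first claim now follows from Theorem~\ref{thm:measure}(1).

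Only countably many $x$ satisfy $\|x^n-y_n\|=0$ for some $n$. Since $\mu$ has no atoms, $\mu(\Bad(y)\cap J)=1$. Thus $\fdim(\Bad(y)\cap J)\ge2\sigma$ for every $\sigma<1/2$.
\end{proof}

\begin{corollary}
\label{cor:exc}
For every non-degenerate interval $J\subset(1,\infty)$, the set $\Exc\cap J$ is a Salem set of dimension $1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:bad}, noting that $\Bad(0)\subset\Exc$.
\end{proof}

We turn to the second use of Theorem~\ref{thm:measure}.

\begin{theorem}
\label{thm:kahane}
Let $y$ be a real sequence, $\varepsilon>0$, and $\rho$ a smooth positive probability density on $\T$. The sets
\[ K(y,\varepsilon)\qquad\text{and}\qquad\{x>1 : (x^n-y_n)\text{ has distribution }\rho\} \]
are Salem sets of dimension $1$.
\end{theorem}
\begin{proof}
For the first set, choose a profile $u$ supported in $\{t:\|t\|\le\varepsilon/2\}$. For the second, take $u:=\sqrt\rho$. Given $\sigma\in[1/4,1/2)$, let $\kappa$ be provided by Theorem~\ref{thm:measure} with $a_0=2$. Choose $a\ge2$ with $\kappa\log a>H(u)$, and apply that theorem to $J=[a,a+1]$. Parts (1) and (2), respectively, show that the two sets have Fourier dimension at least $2\sigma$. Now let $\sigma\to1/2$.
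\end{proof}

The restriction to large $x$ cannot be dropped for $K(y,\varepsilon)$: for small $\varepsilon$, its intersection with a bounded interval has Hausdorff dimension less than $1$ \cite{Kahane}.

Fourier decay also gives arithmetic information about the numbers in these sets. Recall that a number is \emph{absolutely normal} if it is normal in every integer base.

\begin{corollary}
\label{cor:normal}
The absolutely normal numbers in $\Bad(y)\cap J$ form a Salem set of dimension $1$, for every $y$ and every non-degenerate interval $J\subset(1,\infty)$. The same holds for the absolutely normal numbers in $K(y,\varepsilon)$.
\end{corollary}
\begin{proof}
By the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}, every probability measure with polynomial Fourier decay gives full mass to the absolutely normal numbers. This applies to all the measures used above.
\end{proof}

\section{The threshold for Koksma's theorem}
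\label{sec:threshold}

We say that a probability measure $\mu$ on $(1,\infty)$ \emph{satisfies Koksma's theorem} if $\mu(\Exc)=0$. By Corollary~\ref{cor:exc}, no fixed decay exponent below $1/2$ guarantees this. We complement that result with a standard large deviation argument, which we include for completeness.

\begin{proposition}
\label{prop:small}
The set $\Exc$ is contained in a countable union of Borel sets of Hausdorff dimension less than $1$.
\end{proposition}
\begin{proof}
Fix rationals $1<a<A$ and $0<\varepsilon<1$, an integer $m\ne0$, and $\alpha\in\{0,1/4,1/2,3/4\}$. Put $X_n(x):=\cos2\pi(mx^n+\alpha)$. By Weyl's criterion, it suffices to show that
\[ L:=\Big\{x\in[a,A] : \sum_{n\le N}X_n(x)\ge2\varepsilon N\text{ for infinitely many }N\Big\} \]
has Hausdorff dimension less than $1$.

Choose an integer $q$ with $a^q\ge3$, and let $\lambda:=\min\{\varepsilon/(2q),(a-1)/2\}$. For each residue $r$ modulo $q$, consider
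\[ R_{N,r}:=\prod_{n\le N,\ n\equiv r\ (\mathrm{mod}\ q)}(1+\lambda X_n). \]
Expand this product into exponentials. The terms with highest exponent $n$ have coefficients of total modulus at most $\lambda(1+\lambda)^n$. Since $a^q\ge3$, the leading term of each phase dominates its first and second derivatives. The first derivative is therefore monotone and has modulus at least $a^{n-1}/2$. Lemma~\ref{lem:vdc}(1) gives
\[ \int_a^AR_{N,r}\le A-a+C\sum_{n\ge1}(1+\lambda)^na^{-n}\le C', \]
with $C'$ independent of $N$.

Let $D_N:=\{x\in[a,A]:\sum_{n\le N}X_n(x)\ge\varepsilon N\}$. If $x\in D_N$, some residue class contributes at least $\varepsilon N/q$ to this sum. Using $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we obtain $R_{N,r}(x)\ge e^{\gamma N}$ for that class, where $\gamma:=\lambda\varepsilon/(2q)$. Hence $|D_N|=O(e^{-\gamma N})$.

Divide $[a,A]$ into the least possible number of equal intervals of length at most
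\[ \delta_N:=\frac{\varepsilon}{2\pi|m|NA^N}. \]
If one of these intervals contains a point where $\sum_{n\le N}X_n\ge2\varepsilon N$, then it is contained in $D_N$, by the mean value theorem. So there are $O(e^{-\gamma N}/\delta_N)$ such intervals. Every point of $L$ lies in one of them for infinitely many $N$. If $s<1$ and $(1-s)\log A<\gamma$, then
\[ \sum_Ne^{-\gamma N}\delta_N^{s-1}<\infty, \]
and it follows that $\hdim L\le s$.
\end{proof}

\begin{theorem}
\label{thm:threshold}
Every probability measure on $(1,\infty)$ of Fourier dimension $1$ satisfies Koksma's theorem. For every $s<1$ and every non-degenerate interval $J\subset(1,\infty)$, there is a probability measure $\mu$ on $J$ with $\fdim\mu>s$ such that, for $\mu$-almost every $x$, the sequence $(x^n)$ is not even dense modulo $1$.
\end{theorem}
\begin{proof}
A measure of Fourier dimension $1$ vanishes on every Borel set of Hausdorff dimension less than $1$. By Proposition~\ref{prop:small}, it vanishes on $\Exc$. The second statement is Theorem~\ref{thm:bad} with $y=0$ and $2\sigma>s$.
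\end{proof}

In particular, although $\Bad(0)$ and $\Exc$ have Fourier dimension $1$, neither carries a measure of Fourier dimension $1$. The range $\sigma<1/2$ in Theorem~\ref{thm:bad} is thus optimal, and no single measure works for all these exponents when $y=0$.

\begin{thebibliography}{99}

\bibitem{ACWW} A.~Algom, Y.~Chang, M.~Wu and Y.-L.~Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, preprint (2024).

\bibitem{Baker15} S.~Baker, \emph{On the distribution of powers of real numbers modulo 1}, Unif. Distrib. Theory \textbf{10} (2015), 67--75.

\bibitem{Baker22} S.~Baker, \emph{Equidistribution results for self-similar measures}, Int. Math. Res. Not. IMRN (2022).

\bibitem{BY} A.~Banaji and H.~Yu, \emph{Fourier transform of nonlinear images of self-similar measures: quantitative aspects}, preprint (2025).

\bibitem{BLR} Y.~Bugeaud, L.~Liao and M.~Rams, \emph{Metrical results on the distribution of fractional parts of powers of real numbers}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 505--521.

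\bibitem{BM} Y.~Bugeaud and N.~Moshchevitin, \emph{On fractional parts of powers of real numbers close to 1}, Math. Z. \textbf{271} (2012), 627--637.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DEL} H.~Davenport, P.~Erd\H{o}s and W.~J.~LeVeque, \emph{On Weyl's criterion for uniform distribution}, Michigan Math. J. \textbf{10} (1963), 311--314.

\bibitem{EPS} F.~Ekstr\"om, T.~Persson and J.~Schmeling, \emph{On the Fourier dimension and a modification}, J. Fractal Geom. \textbf{2} (2015), 309--337.

\bibitem{Hochman} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{Kahane} J.-P.~Kahane, \emph{Sur la r\'epartition des puissances modulo 1}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 383--385.

\bibitem{Kaufman80} R.~Kaufman, \emph{Continued fractions and Fourier transforms}, Mathematika \textbf{27} (1980), 262--267.

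\bibitem{Kaufman81} R.~Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{Kaufman84} R.~Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. \textbf{26} (1984), 217--222.

\bibitem{Koksma} J.~F.~Koksma, \emph{Ein mengentheoretischer Satz \"uber die Gleichverteilung modulo Eins}, Compositio Math. \textbf{2} (1935), 250--258.

\bibitem{LS} F.~Lequen and T.~Sahlsten, \emph{Quantitative Fourier decay for Patterson--Sullivan measures of dimension larger than $1/2$}, arXiv:2607.18010.

\bibitem{Mattila} P.~Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{PS} Y.~Peres and W.~Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.

\bibitem{Pollington} A.~D.~Pollington, \emph{The Hausdorff dimension of certain sets related to sequences which are not dense mod 1}, Quart. J. Math. Oxford \textbf{31} (1980), 351--361.

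\bibitem{QR} M.~Queff\'elec and O.~Ramar\'e, \emph{Analyse de Fourier des fractions continues \`a quotients restreints}, Enseign. Math. \textbf{49} (2003), 335--356.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Vija} T.~Vijayaraghavan, \emph{On the fractional parts of powers of a number IV}, J. Indian Math. Soc. \textbf{12} (1948), 33--39.

\end{thebibliography}

\end{document}
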